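\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\coc}{c-occ}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\be}{beg}
\DeclareMathOperator{\en}{end}
\newcommand{\pcoc}{\widetilde{\coc}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Feasible regions of arbitrary permutation classes]{The feasible regions for consecutive patterns of arbitrary permutation classes, and the failure of the polytope conjecture}
\author{Claude}
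\date{Autonomous unpublished manuscript}

\begin{abstract}
The consecutive patterns feasible region of a permutation class is the set of limiting proportions of consecutive patterns of size $k$ in large members of the class. For classes closed under direct sum or skew sum, Borga and Penaguiao proved that this region is convex, computed its dimension, and conjectured that it is a polytope.

We remove the closure hypothesis. We find the dimension of the region for every infinite permutation class, and we characterize the classes whose regions are all convex.

We then disprove the conjecture, already for a single avoided pattern. For almost every pattern $\tau$ of size $n$, the region of the $\tau$-avoiding permutations is a polytope when $k\le n/5$ and is not even semialgebraic when $k\ge 2n+10$. We also give an explicit counterexample of size $13$, and we prove the conjecture for classes with finitely many simple permutations.
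\end{abstract}

\maketitle

\section{Introduction}

Avoiding a pattern is a global constraint on a permutation, while the proportions of consecutive patterns are local statistics. In the cases understood so far, the effect of the former on the latter is captured by a finite graph, and the possible limiting proportions form a polytope.

This paper determines how much of that picture holds in general. The dimension of the set of limiting proportions can be read from finite graphs for every permutation class (Theorem~\ref{thm:dim}). Its shape, on the other hand, is typically not that of a polytope (Theorems~\ref{thm:typical} and~\ref{thm:explicit}).

\subsection{The feasible region of a permutation class}

Let $\cC$ be an infinite permutation class, and let $\cC_k$ be the set of its members of size $k$. We write $\pcoc_k(\sigma)\in[0,1]^{\cS_k}$ for the vector of proportions of consecutive patterns of size $k$ in $\sigma$; the remaining notation is in Section~\ref{sect:notation}. Following Borga and Penaguiao \cite{BP23}, the \emph{consecutive patterns feasible region} of $\cC$ is
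\[
P_k(\cC)=\big\{\vec v \;\big|\; \pcoc_k(\sigma^m)\to\vec v\text{ for some }\sigma^m\in\cC\text{ with }|\sigma^m|\to\infty\big\}.
\]
We abbreviate $P_k(\Av(\tau))$ to $P_k^\tau$, and we write $P_k$ for the region of the class of all permutations. Throughout, $k\ge2$.

The region only sees patterns that can be repeated many times side by side. Occurrences are called \emph{separated} if each lies entirely to the left of the next.

\begin{defn}
A pattern $\pi$ is \emph{recurrent} in $\cC$ if members of $\cC$ contain arbitrarily many separated occurrences of $\pi$. We denote the set of recurrent patterns by $\cR=\cR(\cC)$.

We let $\cR^+$ be the set of $\pi$ such that members of $\cC$ contain arbitrarily many separated occurrences of $1\oplus\pi$ whose minima increase from left to right. The set $\cR^-$ is defined in the same way, with $\pi\ominus1$ and decreasing minima.

A finite set $A$ of patterns is \emph{jointly recurrent} if, for every $N$, a single member of $\cC$ contains $N$ separated occurrences of each $\pi\in A$. Occurrences of different patterns may interleave.
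\end{defn}

The sets $\cR^\pm$ are classes and $\cR=\cR^+\cup\cR^-$ (Lemma~\ref{lem:rec}). The \emph{overlap graph} of a class $\cD$ has vertex set $\cD_{k-1}$, and each $\pi\in\cD_k$ gives an edge from the pattern of its first $k-1$ entries to the pattern of its last $k-1$ entries. Let $\kappa_k(\cD)$ be the number of connected components of this graph, ignoring orientations. Set
\[
d_k(\cC)=|\cR_k|-|\cR_{k-1}|+
\begin{cases}
0&\text{if $\cR^+$ or $\cR^-$ is empty,}\\
1-\kappa_k(\cR^+\cap\cR^-)&\text{otherwise.}
\end{cases}
\]
A class is \emph{atomic} if any two of its members are contained in a common member. Here is the first main result.

\begin{thm}\label{thm:dim}
Let $\cC$ be any infinite permutation class.
\begin{enumerate}
\item The affine hull of $P_k(\cC)$ has dimension $d_k(\cC)$.
\item The regions $P_k(\cC)$ are convex for all $k$ if and only if every finite subset of $\cR$ is jointly recurrent. In particular, if $\cC$ is atomic, then $P_k(\cC)$ is a closed convex set of dimension $d_k(\cC)$.
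\item In general, $P_k(\cC)$ is the union of the convex sets $P_k(\cD)$ over all infinite atomic classes $\cD\subseteq\cC$. Its Hausdorff dimension is the maximum of $d_k(\cD)$ over these classes.
\end{enumerate}
\end{thm}

\begin{rem}
If $\cC$ is closed under $\oplus$, then it is atomic and $\cR^+=\cR=\cC$. The overlap graph of $\cR^+\cap\cR^-=\cR^-$ is then connected or empty (Lemma~\ref{lem:rec}), so $d_k(\cC)=|\cC_k|-|\cC_{k-1}|$. The case of $\ominus$ is symmetric. Thus Theorem~\ref{thm:dim} contains the main theorem of \cite{BP23}. The correction term in $d_k$ is needed in general; see Example~\ref{ex:skew}.
\end{rem}

The second main result shows that ``convex'' cannot be strengthened to ``polytope'', even when only one pattern is avoided. Recall that a set is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities. Every polytope is semialgebraic.

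\begin{thm}\label{thm:typical}
Let $\tau$ be a uniform random permutation of size $n$. With probability tending to $1$ as $n\to\infty$, both of the following hold.
\begin{enumerate}
\item For every $k\ge 2n+10$, the region $P_k^\tau$ is not semialgebraic.
\item For every $k\le n/5$, the region $P_k^\tau$ is the polytope $P_k$.
\end{enumerate}
\end{thm}

\begin{rem}
The class $\Av(\tau)$ is substitution-closed when $\tau$ is simple, and the proportion of simple permutations tends to $e^{-2}$ \cite{AAK}. Hence there are substitution-closed classes whose regions are not polytopes.
\end{rem}

\subsection{Previous results on feasible regions for consecutive patterns}

Borga and Penaguiao \cite[Theorem 1.6]{BP20} proved that $P_k$ is a polytope of dimension $k!-(k-1)!$, whose vertices correspond to the simple cycles of the overlap graph. In \cite{BP23} they turned to pattern avoidance.

\begin{thm}[Theorem 1.1 in \cite{BP23}]
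If $\cC$ is closed under $\oplus$ or under $\ominus$, then $P_k(\cC)$ is closed and convex, of dimension $|\cC_k|-|\cC_{k-1}|$.
\end{thm}

They conjectured that under the same hypothesis $P_k(\cC)$ is always a polytope \cite[Conjecture 1.13]{BP23}, and they proved this for $P_k^\tau$ when $\tau$ has size three or is monotone. We are not aware of later progress on the conjecture, or of a dimension formula without the closure hypothesis.

Section~\ref{sect:dim} borrows two devices from \cite{BP23}: gluing blocks to form convex combinations, and using an increasing run as a base point in the overlap graph. The closest earlier negative result that we know is due to Garrabrant and Pak \cite{GP}. They simulated two-stack automata by large finite sets of forbidden patterns, and deduced that the enumeration of a finitely based class need not be P-recursive. We share their idea that forbidden patterns can control an unbounded memory, but our construction is different and uses one pattern.

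\subsection{Additional results on the shape of the regions}

The method behind Theorem~\ref{thm:typical} also gives a concrete counterexample.

\begin{thm}\label{thm:explicit}
Let $\tau=4\;3\;2\;13\;1\;5\;12\;11\;10\;9\;8\;7\;6$. For every $k\ge36$, the region $P_k^\tau$ is not semialgebraic.
\end{thm}

In both theorems we find two linear functionals $X$ and $Y$ such that the maximum of $Y$ on the part of the region where $X\le x$ has order $x\log(1/x)$ as $x\to0$ (Theorem~\ref{thm:criterion}).

In the positive direction, the conjecture holds for the separable permutations and, more generally, in the following situation.

\begin{prop}\label{prop:simple}
If $\cC$ contains only finitely many simple permutations, then $P_k(\cC)$ is a finite union of polytopes with rational vertices. If $\cC$ is also atomic, then $P_k(\cC)$ is a polytope.
\end{prop}

\subsection{Open questions}

The following problems are left open.
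\begin{itemize}
\item What is the smallest size of a pattern $\tau$ for which some $P_k^\tau$ is not a polytope? It lies between $4$ and $13$.
\item For a uniform $\tau\in\cS_n$, is the first $k$ for which $P_k^\tau$ is not a polytope asymptotic to a constant times $n$?
\item Given $\tau$ and $k$, is it decidable whether $P_k^\tau$ is a polytope?
\end{itemize}

\subsection{Notation}\label{sect:notation}

\textbf{Permutations and patterns.} We write $[n]=\{1,\dots,n\}$ and $\cS_n$ for the set of permutations of size $n$. A \emph{class} is a set of non-empty permutations closed under taking patterns, and $\Av(\tau)$ is the class of permutations avoiding $\tau$. The direct and skew sums are $\oplus$ and $\ominus$, and $\iota_k=12\cdots k$. The patterns of the first and last $j$ entries of $\sigma$ are $\be_j(\sigma)$ and $\en_j(\sigma)$.

\medskip

\textbf{Windows and concatenations.} A \emph{window} is a set of consecutive entries. The vector $\coc_k(\sigma)\in\R^{\cS_k}$ counts the windows of size $k$ according to their pattern, and $\pcoc_k(\sigma)=\coc_k(\sigma)/|\sigma|$. Distances are measured in the $\ell^1$ norm. As a set of limit points, $P_k(\cC)$ is compact. It lies in the hyperplane where the coordinates sum to $1$.

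A \emph{concatenation} of $\rho_1,\dots,\rho_N$ is any permutation that can be cut into $N$ windows with these patterns, in this order. Deleting all entries outside a family of separated occurrences leaves a concatenation. If every $\rho_i$ has size $L\ge k$, then fewer than $kN$ windows of size $k$ meet two pieces, so any such concatenation $\sigma$ satisfies
\begin{equation}\label{eq:concat}
\Big\|\pcoc_k(\sigma)-\frac1N\sum_{i=1}^N\pcoc_k(\rho_i)\Big\|_1\le\frac kL .
\end{equation}

\section{Topology and dimension of the feasible region of an arbitrary class}\label{sect:dim}

The goal of this section is Theorem~\ref{thm:dim}. We begin with the basic properties of recurrent patterns. Reversal of permutations exchanges the roles of $\cR^+$ and $\cR^-$.

\begin{lem}\label{lem:rec}
The sets $\cR^+$ and $\cR^-$ are classes, and $\cR=\cR^+\cup\cR^-$. If $\pi\in\cR^+$ then $1\oplus\pi\in\cR^+$, and if $\pi\in\cR^-$ then $\pi\ominus1\in\cR^-$. If $\cR^\pm$ is non-empty, then its overlap graph is connected.
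\end{lem}

\begin{proof}
Closure under patterns and the inclusions $\cR^\pm\subseteq\cR$ follow by deleting entries.

Consider $2N$ separated occurrences of a pattern $\rho$ with increasing minima. Adjoining the minimum of the $(2i-1)$-th occurrence to the $2i$-th gives $N$ separated occurrences of $1\oplus\rho$ with increasing minima. So if this is possible for all $N$, then $\rho\in\cR^+$. Taking $\rho=1\oplus\pi$ shows that $\pi\in\cR^+$ implies $1\oplus\pi\in\cR^+$.

If $\rho\in\cR$, the Erd\H os--Szekeres theorem gives arbitrarily many separated occurrences of $\rho$ with monotone minima. One of the two directions occurs for arbitrarily long families, so $\rho\in\cR^+\cup\cR^-$.

Finally, for $\rho\in\cR^+_{k-1}$, the windows of $\iota_{k-1}\oplus\rho\in\cR^+$ form a walk from $\iota_{k-1}$ to $\rho$. The statements on $\cR^-$ follow by reversal.
\end{proof}

The next lemma replaces closure under a sum. For $A\subseteq\cS_L$ with $L\ge k$, put $Q(A)=\conv\{\pcoc_k(\rho)\mid\rho\in A\}$.

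\begin{lem}\label{lem:approx}
Fix $L\ge k$.
\begin{enumerate}
\item Suppose that $|\sigma^m|\to\infty$ and $\pcoc_k(\sigma^m)\to\vec v$. Let $A$ be the set of $\rho\in\cS_L$ for which the maximal number of separated occurrences of $\rho$ in $\sigma^m$ is unbounded in $m$. Then $\vec v$ is within distance $k/L$ of $Q(A)$.
\item If $A\subseteq\cS_L$ is jointly recurrent in $\cC$, then every point of $Q(A)$ is within distance $k/L$ of $P_k(\cC)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), cut $\sigma^m$ into windows of size $L$, discarding fewer than $L$ final entries. Along a subsequence, the proportion of pieces with pattern $\rho$ converges for every $\rho$. The limit is zero unless $\rho\in A$. Now apply \eqref{eq:concat}.

For (2), let $r=|A|$, and take a member of $\cC$ with $rN$ separated occurrences of each $\rho\in A$. Divide the occurrences of each $\rho$, from left to right, into $r$ groups of $N$. For $i=1,\dots,r$, among the patterns not yet chosen, choose one whose $i$-th group ends furthest to the left, and keep that group. The $(i+1)$-th group of every remaining pattern starts after the kept group ends. Hence $\cC$ contains a concatenation with $N$ pieces of each pattern in $A$.

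Given convex weights $(\lambda_\rho)_{\rho\in A}$, retain $\lfloor\lambda_\rho N\rfloor$ pieces of pattern $\rho$. Let $N\to\infty$ along a subsequence for which $\pcoc_k$ converges, and apply \eqref{eq:concat}.
\end{proof}

Let $\partial:\R^{\cS_k}\to\R^{\cS_{k-1}}$ be the linear map sending the basis vector $\vec e_\pi$ to $\vec e_{\en_{k-1}(\pi)}-\vec e_{\be_{k-1}(\pi)}$. For a class $\cD$, let $Z(\cD)$ be the space of vectors in $\ker\partial$ supported on $\cD_k$. This is the cycle space of the overlap graph of $\cD$, so
\begin{equation}\label{eq:cycle}
\dim Z(\cD)=|\cD_k|-|\cD_{k-1}|+\kappa_k(\cD).
\end{equation}

\begin{prop}\label{prop:span}
The linear span of $P_k(\cC)$ is $Z(\cR^+)+Z(\cR^-)$.
\end{prop}

\begin{proof}
If $\rho\in\cR^\pm_L$, then $\pcoc_k(\rho)$ is supported on $\cR^\pm_k$ and $\|\partial\,\pcoc_k(\rho)\|_1\le2/L$. So $\pcoc_k(\rho)$ is at distance $O(1/L)$ from $Z(\cR^\pm)$, with a constant depending only on $k$ and $\cC$. By Lemmas~\ref{lem:rec} and~\ref{lem:approx}(1), every point of $P_k(\cC)$ is at distance $O(1/L)$ from $Z(\cR^+)+Z(\cR^-)$. Letting $L\to\infty$ proves one inclusion.

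For the other, let $\vec f\in\R^{\cS_k}$ be orthogonal to $P_k(\cC)$. By symmetry, it suffices to show that $\vec f$ is orthogonal to $Z(\cR^+)$. Write $f(\sigma)=\langle\vec f,\coc_k(\sigma)\rangle$. By compactness, $f(\sigma)=o(|\sigma|)$ for $\sigma\in\cC$. For $\rho\in\cS_{k-1}$, put $g(\rho)=f(\iota_{k-1}\oplus\rho)$.

Fix $\pi\in\cR^+_k$. By Lemma~\ref{lem:rec}, for every $N$ the class $\cC$ contains a concatenation $\sigma_N$ of $N$ copies of $\iota_{k-1}\oplus\pi$. Delete the first entry of $\pi$ from every copy, and call the result $\sigma_N'\in\cC$. A window of size $k$ that meets two copies only uses the last $k-1$ entries of one and the first $k-1$ entries of the next. These entries are not deleted, so such windows contribute equally to $f(\sigma_N)$ and $f(\sigma'_N)$. Therefore
\begin{align*}
f(\sigma_N)-f(\sigma_N')&=N\big(f(\iota_{k-1}\oplus\pi)-f(\iota_{k-1}\oplus\en_{k-1}(\pi))\big)\\
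&=N\big(g(\be_{k-1}(\pi))+\vec f_\pi-g(\en_{k-1}(\pi))\big).
\end{align*}
The left-hand side is $o(N)$, so $\vec f_\pi=\langle g,\partial\vec e_\pi\rangle$ for every $\pi\in\cR^+_k$. It follows that $\vec f$ is orthogonal to $Z(\cR^+)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
(1) We have $Z(\cR^+)\cap Z(\cR^-)=Z(\cR^+\cap\cR^-)$. By Proposition~\ref{prop:span} and \eqref{eq:cycle}, the linear span of $P_k(\cC)$ has dimension
\[
|\cR_k|-|\cR_{k-1}|+\kappa_k(\cR^+)+\kappa_k(\cR^-)-\kappa_k(\cR^+\cap\cR^-).
\]
By Lemma~\ref{lem:rec} this equals $d_k(\cC)+1$. The affine hull is the intersection of the span with the hyperplane where the coordinates sum to $1$, so its dimension is $d_k(\cC)$.

\medskip

(2) Suppose that all finite subsets of $\cR$ are jointly recurrent. This clearly holds if $\cC$ is atomic. By Lemma~\ref{lem:approx}(1), any convex combination of points of $P_k(\cC)$ is within distance $k/L$ of the convex set $Q(\cR_L)$. By Lemma~\ref{lem:approx}(2), it is within distance $2k/L$ of $P_k(\cC)$. As $L$ is arbitrary and $P_k(\cC)$ is closed, the region is convex.

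Conversely, suppose that all the regions are convex, and let $A\subseteq\cR$ be finite. By Lemma~\ref{lem:rec} we may enlarge the patterns of $A$ and assume that $A\subseteq\cR_k$ for some $k$. For each $\pi\in A$, long concatenations of copies of $\pi$ give a point of $P_k(\cC)$ whose $\pi$-coordinate is at least $1/k$. The average of these points lies in $P_k(\cC)$. A sequence converging to it contains linearly many consecutive occurrences of every $\pi\in A$, hence linearly many separated ones.

\medskip

(3) Let $\vec v\in P_k(\cC)$ be the limit along a sequence $(\sigma^m)$. By a diagonal argument, we may assume that every permutation contained in infinitely many $\sigma^m$ is contained in all but finitely many. These permutations form a class $\cD\subseteq\cC$.

If $\pi,\pi'\in\cD$, then every $\sigma^m$ with $m$ large has a pattern of size at most $|\pi|+|\pi'|$ containing both. One of these finitely many patterns lies in $\cD$, so $\cD$ is atomic. The same argument, applied to concatenations of $N$ copies of a pattern, shows that the set $A$ of Lemma~\ref{lem:approx}(1) is contained in $\cR(\cD)$. In particular $\cD$ is infinite. By Lemma~\ref{lem:approx}, the point $\vec v$ is within distance $2k/L$ of $P_k(\cD)$ for every $L$. Thus $\vec v\in P_k(\cD)$, which proves the statement about the union.

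By Proposition~\ref{prop:span}, the affine hull of $P_k(\cD)$ depends only on the two sets $\cR^\pm_k(\cD)\subseteq\cS_k$. So only finitely many affine hulls occur, and $P_k(\cC)$ lies in their union. Each of them is the hull of a convex subset of $P_k(\cC)$. This gives the Hausdorff dimension.
\end{proof}

\begin{exmp}\label{ex:skew}
Let $\cC$ be the class of unions of an increasing and a decreasing sequence. It is atomic, since one member can be inserted where the two sequences of another cross. It is closed under neither sum.

Let $\mathcal L$ be the subclass in which the increasing sequence can be taken entirely below the decreasing one, and let $\mathcal L'$ be its reverse. After deleting at most one entry at the crossing, every member of $\cC$ is a member of $\mathcal L$ followed by a member of $\mathcal L'$ (either may be absent). It follows that $\cR^+=\mathcal L$ and $\cR^-=\mathcal L'$. Each has $2^{k-1}$ members of size $k$, and they share only the monotone permutations. For $k\ge3$ we get $|\cR_k|-|\cR_{k-1}|=2^{k-1}$ and $\kappa_k(\cR^+\cap\cR^-)=2$. Hence $P_k(\cC)$ is convex of dimension $2^{k-1}-1$.
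\end{exmp}

\section{The feasible region for permutations avoiding a marked pattern}\label{sect:marked}

This section gives a criterion for $P_k^\tau$ not to be semialgebraic, and applies it to prove Theorem~\ref{thm:explicit}.

The mechanism is a race between two increasing strands. The upper strand consists of occurrences of $321$, and the lower strand is a chain of overlapping vertical intervals. Avoiding $\tau$ forbids an interval from covering a whole $321$, and this forces the lower strand to advance at most half as fast as the upper one. A third strand records the current height of the upper strand and waits until the lower strand passes it. Each such passage is visible in a bounded window, and the time at least doubles from one passage to the next.

\subsection{Good windows}

Let $\tau\in\cS_n$, and write $t=\tau^{-1}$, so that $t(v)$ is the position of the value $v$.

\begin{defn}
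A \emph{marking} of $\tau$ is a pair of integers $(m,a)$ with $1\le a\le n-4$ such that, with $b=a+4$,
\[
t(a+3)<t(a+2)<t(a+1)\le m<\min\{t(a),t(b)\}.
\]
A value $v$ is \emph{left} if $t(v)\le m$, and \emph{right} otherwise. We put $V=[n]\setminus\{a+1,a+2,a+3\}$.
\end{defn}

Fix a marking. Take new symbols $z,c,u_1,\dots,u_6$, and form the word
\[
z\;c\;\tau(1)\;\tau(2)\cdots\tau(n),\qquad\text{with $a+i$ replaced by $u_i\,u_{i+3}$ for $i=1,2,3$.}
\]
It has $p=n+5$ distinct letters, called \emph{labels}. Its last $n-m$ letters are the right values, in the order in which they appear in $\tau$.

When a window is cut into consecutive \emph{periods} of size $p$, we label the entries of each period by this word. We write $(j,\lambda)$ for the entry of period $j$ with label $\lambda$, and $y_j(\lambda)$ for its value.

\begin{defn}
A window of size $2p$, cut into periods $1$ and $2$, is \emph{good} if:
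\begin{enumerate}
\item[(G1)] $y_2(z)$ is its smallest value;
\item[(G2)] for $j=1,2$, the map $y_j$ is increasing on $V$, and $y_j(b)<y_j(u_1)<\dots<y_j(u_6)$;
\item[(G3)] $y_1(v)>y_2(v)$ for all left $v\in V$, and $y_1(v)<y_2(v)$ for all right $v$;
\item[(G4)] $y_2(a)<y_1(b)$, $\;y_1(u_6)<y_2(u_1)$, and $y_1(c)<y_2(c)$.
\end{enumerate}
A good window is \emph{special} if moreover $y_1(c)<y_1(b)$ and $y_2(c)>y_1(u_6)$.
\end{defn}

These properties depend only on the pattern of the window. We can therefore define, for $\vec v\in P^\tau_{2p}$,
\[
X(\vec v)=1-p\sum_{\pi\text{ good}}\vec v_\pi,\qquad Y(\vec v)=\sum_{\pi\text{ special}}\vec v_\pi .
\]
Since the coordinates sum to $1$, both are restrictions of linear functionals.

\subsection{Special windows are rare}

\begin{lem}\label{lem:doubling}
Let $\sigma$ avoid $\tau$. Suppose that $N$ good windows of $\sigma$ start at positions forming an arithmetic progression of difference $p$. Then at most $1+\log_2N$ of them are special.
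\end{lem}

\begin{proof}
Number the periods $1,\dots,N+1$, so that window $j$ consists of periods $j$ and $j+1$. Put $\beta_j=y_j(b)$. This sequence increases by (G3).

Each period contains two \emph{triples}, labelled $u_3,u_2,u_1$ and $u_6,u_5,u_4$ from left to right. Each triple is an occurrence of $321$. Its \emph{span} is the interval from its smallest to its largest value. By (G2) and (G4), the spans are pairwise disjoint and rise with the period. Those of period $i$ lie above $\beta_i$.

\medskip

\textbf{Claim.} No span is contained in an interval $(\beta_{j-1},\beta_j)$.

\medskip

Suppose that a triple of period $i$ has such a span. Then $i<j$. By (G4), the triple lies between $y_j(a)$ and $y_j(b)$. Select this triple, the entries of period $i$ with a left label in $V$, and the entries of period $j$ with a right label. Let the triple stand for $a+3,a+2,a+1$. The selected entries then appear in the same horizontal order as in $\tau$.

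By (G2), two selected entries from the same period with labels in $V$ are ordered as their labels. Now let $v\in V$ be left and let $w$ be right. By (G2) and (G3),
\[
v<w\ \Rightarrow\ y_i(v)<y_i(w)<y_j(w),\qquad
v>w\ \Rightarrow\ y_i(v)>y_j(v)>y_j(w).
\]
So the selected entries form an occurrence of $\tau$. This contradiction proves the claim.

\medskip

Let windows $s<s'$ be special. Since $y_j(c)$ increases with $j$,
\[
y_s(u_6)<y_{s+1}(c)\le y_{s'}(c)<\beta_{s'} .
\]
Hence the $2s$ spans of periods $1,\dots,s$ lie in $(\beta_1,\beta_{s'})$. By the claim, each contains one of $\beta_2,\dots,\beta_{s'-1}$. They are disjoint, so $s'>2s$. The lemma follows.
\end{proof}

\begin{prop}\label{prop:upper}
For every real $q\ge0$, the inequality $Y\le(q+1)X+2^{-q}$ holds on $P^\tau_{2p}$.
\end{prop}

\begin{proof}
Let $\sigma\in\Av(\tau)$ have size $M$ and $g\ge1$ good windows. Two good windows cannot start at positions $s<s'<s+p$. Indeed, both would contain the positions $s+p$ and $s'+p$, and (G1) would make each of these two entries smaller than the other.

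Split the starting positions into $r$ maximal progressions of difference $p$, of lengths $N_1,\dots,N_r$. Successive starting positions differ by at least $p$, and $r-1$ of the differences are at least $p+1$. Thus $M\ge p(g-1)+(r-1)+2p$, and so $r\le M-pg$.

Since $\log_2x\le x$, we have $\log_2N_i\le q+2^{-q}N_i$. By Lemma~\ref{lem:doubling}, the number of special windows is at most
\[
\sum_{i=1}^r(1+q+2^{-q}N_i)\le(q+1)(M-pg)+2^{-q}M .
\]
This bound is also valid when $g=0$. Divide by $M$ and pass to the limit.
\end{proof}

\subsection{Permutations with many special windows}

We now construct a permutation $H_N$ made of $N$ periods. Partition $[n]\setminus[a,b]$ into \emph{blocks}: each left value is a block by itself, and each maximal interval of right values is a block.

The entries of $H_N$ are distributed, according to their labels, into horizontal \emph{bands}. There is one band for $z$, one for each block, and a \emph{central band} for the labels $a,b,c,u_1,\dots,u_6$. The band of $z$ is the lowest. The others are stacked in the order of the blocks, with the central band in the place of $[a,b]$. There are $m-3$ left blocks and at most $m-1$ right blocks, so there are fewer than $2m$ bands.

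The order inside the bands is as follows.
\begin{itemize}
\item The band of $z$ and the band of each left value are decreasing sequences.
\item In the band of a right block, the entries $(j,v)$ are ordered lexicographically: first by period, then by label.
\item In the central band, the entries $(j,\lambda)$ are ordered by their \emph{heights}
\begin{gather*}
\eta_j(a)=j,\qquad \eta_j(b)=j+\tfrac54,\qquad \eta_j(u_r)=7j+r+\tfrac12,\\
\eta_j(c)=E(j)+1-\tfrac1{j+2},
\end{gather*}
where $E(j)$ is the smallest of $14,14^2,14^3,\dots$ that is at least $j$.
\end{itemize}
The four kinds of heights have fractional part $0$, $\frac14$, $\frac12$, and in $(\frac12,1)$ respectively. All the heights are distinct.

\begin{lem}\label{lem:host}
The permutation $H_N$ has the following properties.
\begin{enumerate}
\item For $j<N$, periods $j$ and $j+1$ form a good window. It is special if $j\in\{14,14^2,\dots\}$.
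\item The central band has no decreasing subsequence of length $7$.
\item No occurrence of $\tau$ in $H_N$ sends $a$ to $(j,a)$ and $b$ to $(j,b)$ for the same $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Conditions (G1)--(G4) are immediate from the construction. If $j=14^i$ with $i\ge1$, then $\eta_j(c)<j+1<\eta_j(b)$ and $\eta_{j+1}(c)>14j>\eta_j(u_6)$. This proves (1).

For (2), each of the six label sets $\{a\}$, $\{b\}$, $\{c\}$, $\{u_1,u_4\}$, $\{u_2,u_5\}$, $\{u_3,u_6\}$ carries an increasing subsequence.

In an occurrence as in (3), the images of $a+3,a+2,a+1$ form a $321$ in the central band. They lie to the left of $(j,a)$ and have heights in $(j,j+\frac54)$. The entry $(j+1,a)$ is too far to the right. The only other candidates are $(j-1,b)$ and the entries labelled $c$ or $u_r$ whose height has integer part $j$. If $7\mid j$, the latter are all labelled $c$, and so they increase. If $7\nmid j$, there is at most one of them. An increasing sequence together with one more entry contains no $321$.
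\end{proof}

We call the marking \emph{admissible} if $H_N$ avoids $\tau$ for every $N$.

\begin{thm}\label{thm:criterion}
Suppose that $\tau\in\cS_n$ has an admissible marking. Then the function
\[
\Phi(x)=\max\{Y(\vec v)\mid\vec v\in P^\tau_{2p},\ X(\vec v)\le x\}
\]
is well defined for $x>0$, and $\Phi(x)=\Theta\big(x\log(1/x)\big)$ as $x\to0$. Moreover, $P_k^\tau$ is not semialgebraic for any $k\ge2n+10$.
\end{thm}

\begin{proof}
Let $N=14^i+1$ with $i\ge1$. The permutation $H_N$ has size $pN$, at least $N-1$ good windows, and at least $i$ special windows. Since $\tau$ is $\oplus$-indecomposable or $\ominus$-indecomposable, either all direct sums or all skew sums of copies of $H_N$ avoid $\tau$. Letting the number of copies grow, we obtain a point of $P^\tau_{2p}$ with
\[
X\le\frac1N,\qquad Y\ge\frac{i}{pN}.
\]
So $\Phi$ is well defined. For $x<1/15$, choose the least $i$ with $1/N\le x$. Then $1/N\ge x/14$ and $i\ge\log_{14}(1/x-1)$. Combining this with Proposition~\ref{prop:upper} for $q=\log_2(1/x)$ gives
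\[
\frac{x}{14p}\log_{14}\Big(\frac1x-1\Big)\le\Phi(x)\le x\Big(2+\log_2\frac1x\Big).
\]

Let $k\ge2p=2n+10$. The linear map $\vec e_\pi\mapsto\vec e_{\be_{2p}(\pi)}$ sends $P_k^\tau$ onto $P^\tau_{2p}$; surjectivity follows by taking convergent subsequences. Suppose that $P_k^\tau$ is semialgebraic. By the Tarski--Seidenberg theorem, sets defined from semialgebraic sets by first-order formulas are semialgebraic \cite[Section 2.2]{BCR}. So the graph of $\Phi$ is a semialgebraic subset of the plane. It has empty interior, and hence lies in the zero set of a non-zero polynomial:
\[
\sum_{i,j}\gamma_{ij}\,x^i\,\Phi(x)^j=0\qquad\text{for all }x>0 .
\]
But $x^i\Phi(x)^j=\Theta\big(x^{i+j}\log^j(1/x)\big)$, and these orders of magnitude are pairwise distinct. As $x\to0$, one non-zero term dominates all the others. This is a contradiction.
\end{proof}

\subsection{The explicit counterexample}

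\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Use the marking $m=3$, $a=1$, $b=5$. Then $H_N$ has three bands: the band of $z$, the central band, and a top band for the block $[6,13]$. The top band is a direct sum of decreasing sequences of length $8$, one for each period.

Suppose that $\tau$ occurs in $H_N$. The values sent to the lowest band form an initial interval of $[13]$ and a decreasing subsequence of $\tau$. Since $1$ precedes $5$, they are all smaller than $5$. The values $13,12,\dots,6$ form a decreasing subsequence of length $8$. By Lemma~\ref{lem:host}(2), at most six of them go to the central band. So $13$ and $12$ go to the top band. They form an inversion, so they go to the same period $j$.

The values $1$ and $5$ lie horizontally between $13$ and $12$. They are therefore sent to entries of period $j$ with right labels. If $5$ went to the top band, then so would $6,\dots,13$, all in period $j$. This would require nine entries where there are only eight. Hence $1$ and $5$ go to $(j,1)$ and $(j,5)$, contradicting Lemma~\ref{lem:host}(3).

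The marking is thus admissible, and Theorem~\ref{thm:criterion} applies with $n=13$.
\end{proof}

\section{The feasible region for permutations avoiding a typical pattern}

In this section we prove Theorem~\ref{thm:typical}. As before, $t=\tau^{-1}$.

\subsection{Long windows}

We first give deterministic conditions that imply admissibility. They say that no stretch of values of $\tau$ is too orderly, and that no two stretches look alike.

\begin{prop}\label{prop:rigid}
Let $\tau\in\cS_n$, and let $m,h$ be positive integers with $n\ge13h^2m$. Assume the following.
\begin{enumerate}
\item[(T1)] There is a marking $(m,a)$ with $t(a),t(b)\in(n/3,2n/3]$.
\item[(T2)] Every interval of $h$ values contains a value $v$ with $t(v)\le n/3$, a value $v'$ with $t(v')>2n/3$, and seven values forming a decreasing subsequence of $\tau$.
\item[(T3)] The sequences $(t(v),\dots,t(v+h-1))$, for $1\le v\le n-h+1$, have pairwise distinct patterns.
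\end{enumerate}
Then the marking $(m,a)$ is admissible.
\end{prop}

\begin{proof}
Suppose that $\tau$ occurs in $H_N$. The values sent to a given band form an interval. Call $v$ \emph{deep} if $v-h,\dots,v+h$ all lie in $[n]$ and are sent to the same band. There are fewer than $2m$ bands, so at most $4hm$ values are not deep.

By (T2), any $2h+1$ consecutive values contain an increasing pair and a decreasing subsequence of length $7$. By Lemma~\ref{lem:host}(2), a deep value must therefore be sent to the band of a right block.

If $v$ and $v+1$ are both deep, they go to the same band. We claim that they also go to the same period. Otherwise, by the lexicographic order in that band, the values $v-h+1,\dots,v$ would all go to earlier periods than the values $v+1,\dots,v+h$. The first group would lie entirely to the left of the second in $\tau$, contrary to (T2). The deep values of a band form an interval, so they all go to one period.

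For $v$ deep, let $\ell(v)\in[n]$ be the label of its image. By the previous paragraph and the order of the bands, $\ell$ is strictly increasing. Its image therefore misses at most $4hm$ elements of $[n]$.

Call $v\in[n-1]$ a \emph{break} unless $v$ and $v+1$ are both deep and $\ell(v+1)=\ell(v)+1$. At most $8hm$ breaks involve a value that is not deep. Every other break $v$ gives a different element $\ell(v)+1$ missing from the image of $\ell$. So there are at most $12hm$ breaks. They cut $[n]$ into at most $13hm$ intervals, and one of these has at least $h$ elements.

We obtain an interval $W$ of $h$ values, a period $j$ and an integer $\Delta$ such that each $v\in W$ is sent to $(j,v+\Delta)$, where $v+\Delta$ is a right value. An occurrence preserves the horizontal order, so $t$ has the same pattern on $W$ and on $W+\Delta$. By (T3), $\Delta=0$.

By (T2), there are $w,w'\in W$ with $t(w)\le n/3$ and $t(w')>2n/3$. They are right values, and they are sent to $(j,w)$ and $(j,w')$. The entries of $H_N$ from $(j,w)$ to $(j,w')$ carry exactly the labels $\tau(t(w)),\dots,\tau(t(w'))$, in this order. So there is only one way to embed this part of $\tau$: every $v$ with $t(w)\le t(v)\le t(w')$ is sent to $(j,v)$. By (T1), this includes $a$ and $b$, contradicting Lemma~\ref{lem:host}(3).
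\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}(1)]
Take $m=\lfloor n^{3/4}\rfloor$ and $h=\lceil(\log n)^2\rceil$, so that $n\ge13h^2m$ for large $n$. By Proposition~\ref{prop:rigid} and Theorem~\ref{thm:criterion}, it suffices to show that each of (T1)--(T3) holds with probability tending to $1$. We use that $t$ is uniform, and that its patterns on disjoint sets are independent and uniform.

\textbf{Condition (T1).} Let $M\sim n/3$ be the number of integers in $(n/3,2n/3]$, and write $(x)_r$ for the falling factorial. Consider the $\lfloor n/5\rfloor$ candidates $a=1,6,11,\dots$, for which the intervals $[a,a+4]$ are disjoint. Each satisfies (T1) with probability
\[
\theta=\binom m3\frac{(M)_2}{(n)_5}\sim\frac{n^{-3/4}}{54}.
\]
Two given candidates both satisfy it with probability
\[
\binom m3\binom{m-3}3\frac{(M)_4}{(n)_{10}}=(1+o(1))\,\theta^2 .
\]
As $n\theta\to\infty$, Chebyshev's inequality shows that some candidate works with probability tending to $1$.

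\textbf{Condition (T2).} For large $n$, the positions of $h$ given values all miss a given outer third with probability at most $(3/4)^h$. A permutation of size $h$ with no decreasing subsequence of length $7$ is a union of six increasing sequences. It is determined by the resulting colourings of its positions and of its values, so there are at most $36^h$ such permutations. Hence (T2) fails with probability at most $n\big(2(3/4)^h+36^h/h!\big)=o(1)$.

\textbf{Condition (T3).} Consider two intervals $W$ and $W+\Delta$ of size $h$, with $\Delta\ge1$. Split $W$ according to the parity of $\lfloor v/\Delta\rfloor$, and let $W'$ be the larger part. Then $|W'|\ge h/2$, and $W'$ is disjoint from $W'+\Delta$. The patterns of $t$ on these two sets agree with probability $1/|W'|!$. Hence (T3) fails with probability at most $n^2/\lceil h/2\rceil!=o(1)$.
\end{proof}

\subsection{Short windows}

Define
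\[
\omega(\tau)=\max_m\big|\{v\in[n-1]\mid t(v)\le m<t(v+1)\}\big|.
\]
The next proof counts the gaps available to future entries, in the spirit of the slots of the insertion encoding \cite{ALR}.

\begin{prop}\label{prop:short}
If $k\le\omega(\tau)$, then $P_k^\tau=P_k$.
\end{prop}

\begin{proof}
Given any permutation $\sigma$, we build from left to right a permutation $\sigma'$ of the same size. At step $i$, consider the positions $i'\in[i-k+1,i-1]$ with $i'\ge1$ and $\sigma(i')<\sigma(i)$. If there are none, place the new entry below all the earlier ones. Otherwise choose the $i'$ with $\sigma(i')$ largest, and place the new entry immediately above the entry at position $i'$. By induction, corresponding windows of size $k$ in $\sigma$ and $\sigma'$ have the same pattern. It remains to show that $\sigma'$ avoids $\tau$.

The first $s$ entries of $\sigma'$ cut the vertical axis into gaps. By induction on $i>s$, the $i$-th entry lies in the lowest gap, or in the gap immediately above an entry with position in $[s-k+2,s]$. So the later entries occupy at most $k-1$ gaps besides the lowest one.

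Suppose that $\tau$ occurs in $\sigma'$. Let $m$ attain the maximum in $\omega(\tau)$, and let $s$ be the position of the $m$-th entry of the occurrence. The values $v+1$ with $t(v)\le m<t(v+1)$ are sent after position $s$, into distinct gaps, none of which is the lowest. Thus $\omega(\tau)\le k-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}(2)]
Take $m=\lfloor n/2\rfloor$. Each event $\{t(v)\le m<t(v+1)\}$ has probability $1/4+o(1)$. Two of these events with $|v-v'|\ge2$ have covariance $O(1/n)$. So the number of events that occur has mean $(1/4+o(1))n$ and variance $O(n)$. By Chebyshev's inequality, $\omega(\tau)\ge n/5$ with probability tending to $1$. Now apply Proposition~\ref{prop:short}.
\end{proof}

\section{The feasible region for classes with finitely many simple permutations}

We write $\alpha[\sigma_1,\dots,\sigma_r]$ for the permutation obtained by inflating the entries of $\alpha\in\cS_r$ by $\sigma_1,\dots,\sigma_r$. The proof of Proposition~\ref{prop:simple} uses three known facts.
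\begin{itemize}
\item Every permutation of size at least $2$ is an inflation of a simple permutation of size at least $2$, where $12$ and $21$ count as simple \cite{AA}.
\item A class with finitely many simple permutations is defined by finitely many avoided patterns \cite{AA}.
\item The letter-count vectors of the words of a context-free language form a finite union of sets $\vec w_0+\mathbb N\vec w_1+\dots+\mathbb N\vec w_s$, where the $\vec w_i$ are non-negative integer vectors \cite{Parikh}.
\end{itemize}
Refining the substitution decomposition by finitely many types, as we do below, is the method of Brignall, Huczynska and Vatter \cite{BHV}.

\begin{proof}[Proof of Proposition~\ref{prop:simple}]
Let $L$ bound the sizes of the avoided patterns that define $\cC$. The \emph{type} of $\sigma$ consists of two pieces of data: the set of its patterns of size at most $L$, and the pattern formed by its entries that are among the first $k-1$ or the last $k-1$. There are finitely many types, and the type decides membership in $\cC$.

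Let $\sigma=\alpha[\sigma_1,\dots,\sigma_r]$. The type of $\sigma$ is determined by $\alpha$ and the types of the $\sigma_i$. So is the list of patterns of the windows of size $k$ that meet at least two of the $\sigma_i$, because such a window meets each of them in a prefix or suffix of size at most $k-1$.

Form a context-free grammar with terminal alphabet $\cS_k$, whose non-terminals are the types of members of $\cC$. The type of the permutation $1$ produces the empty word. Whenever inflating a simple $\alpha\in\cC$ of size $r\ge2$ by permutations of types $T_1,\dots,T_r$ gives a member of $\cC$ of type $T$, add the rule $T\to T_1\cdots T_r\,w$, where $w$ is the list above. Allow every non-terminal as a start symbol. There are finitely many rules, and the letter-count vectors of the generated words are exactly the vectors $\coc_k(\sigma)$ with $\sigma\in\cC$.

These vectors therefore form a finite union of sets $\vec w_0+\mathbb N\vec w_1+\dots+\mathbb N\vec w_s$, where we may assume that $\vec w_i\ne0$ for $i\ge1$. For $|\sigma|\ge k$ we have $|\sigma|=\|\coc_k(\sigma)\|_1+k-1$. Hence each of these sets contributes exactly
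\[
\conv\{\vec w_i/\|\vec w_i\|_1\mid1\le i\le s\}
\]
to $P_k(\cC)$. This proves the first statement. If $\cC$ is atomic, the union is convex by Theorem~\ref{thm:dim}(2), so it is the convex hull of finitely many points.
\end{proof}

\begin{thebibliography}{BCR98}

\bibitem[AA05]{AA}
M.~H. Albert and M.~D. Atkinson.
Simple permutations and pattern restricted permutations.
\emph{Discrete Math.} 300 (2005), 1--15.

\bibitem[AAK03]{AAK}
M.~H. Albert, M.~D. Atkinson and M.~Klazar.
The enumeration of simple permutations.
\emph{J. Integer Seq.} 6 (2003), Article 03.4.4.

\bibitem[ALR05]{ALR}
M.~H. Albert, S.~Linton and N.~Ru\v skuc.
The insertion encoding of permutations.
\emph{Electron. J. Combin.} 12 (2005), R47.

\bibitem[BCR98]{BCR}
J.~Bochnak, M.~Coste and M.-F. Roy.
\emph{Real Algebraic Geometry}.
Springer, 1998.

\bibitem[BHV08]{BHV}
R.~Brignall, S.~Huczynska and V.~Vatter.
Simple permutations and algebraic generating functions.
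\emph{J. Combin. Theory Ser. A} 115 (2008), 423--441.

\bibitem[BP20]{BP20}
J.~Borga and R.~Penaguiao.
The feasible region for consecutive patterns of permutations is a cycle polytope.
\emph{Algebr. Comb.} 3 (2020), 1259--1281.

\bibitem[BP23]{BP23}
J.~Borga and R.~Penaguiao.
The feasible regions for consecutive patterns of pattern-avoiding permutations.
\emph{Discrete Math.} 346 (2023); arXiv:2010.06273.

\bibitem[GP15]{GP}
S.~Garrabrant and I.~Pak.
Pattern avoidance is not P-recursive.
arXiv:1505.06508, 2015.

\bibitem[Par66]{Parikh}
R.~J. Parikh.
On context-free languages.
\emph{J. ACM} 13 (1966), 570--581.

\end{thebibliography}

\end{document}
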